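\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\bn}{\mathbf{n}}

\title[Resonances determine ellipsoids]
{Resonances determine ellipsoids in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every even dimension an ellipsoid is determined, up to a rigid motion, by the resonances of the exterior Dirichlet problem. There is no restriction on the eccentricity, and the competing obstacles need not be convex or connected. In the plane we also show that connected obstacles with a line of symmetry admit no nontrivial isoresonant deformations within that class. The proofs combine Christiansen's Poisson formula with an analysis of the resonances which approach $0$ on distant sheets of the logarithmic cover.
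\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the inverse resonance problem for obstacles in $\Real^d$ when $d$ is even. Our main result is that every ellipsoid is determined by its resonances. We also obtain a rigidity theorem for planar obstacles with a line of symmetry. Neither result requires the obstacle to be close to a ball or to trap any rays. Both rest on the way the scattering determinant changes from one sheet to the next, which Christiansen \cite{chsharp} used to count resonances.

By an {\em obstacle} we mean a nonempty bounded open set $\mco\subset\Real^d$ which is the interior of a compact domain with smooth boundary, and for which $\Real^d\setminus\overline{\mco}$ is connected. The set $\mco$ itself may be disconnected. Let $P$ be $-\Delta$ on $\Real^d\setminus\overline{\mco}$ with the Dirichlet boundary condition. The resolvent $R(\lambda)=(P-\lambda^2)^{-1}$, $0<\arg\lambda<\pi$, continues meromorphically, as a map from $L^2_c$ to $L^2_{\rm loc}$, to the logarithmic cover $\Lambda$ of $\Complex\setminus\{0\}$. Its poles are the {\em resonances} of $\mco$. They are always counted with the multiplicity
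$$\mu(\lambda_0)=\rank\oint_{\lambda_0}R(\lambda)\,d\lambda.$$
We write
$$\Lambda_{-1}=\{\lambda\in\Lambda:\ -\pi<\arg\lambda<0\},\qquad
\Lambda(\epsilon)=\{\lambda\in\Lambda:\ |\lambda|<\epsilon\}.$$
Note that $\Lambda(\epsilon)$ meets every sheet of $\Lambda$.

\begin{thm}\label{thm:ellipsoid}
Let $d\geq2$ be even, let $\mce\subset\Real^d$ be an open solid ellipsoid, and let $\mco\subset\Real^d$ be an obstacle. Suppose that for some $\epsilon>0$ the resonances of $\mco$ and of $\mce$ in $\Lambda_{-1}\cup\Lambda(\epsilon)$ are the same. Then $\mco$ is the image of $\mce$ under a rigid motion.
\end{thm}

Few obstacles are known to be determined by their resonances; see the survey \cite{da-he}. Hassell and Zworski \cite{ha-zw} proved that a ball in $\Real^3$ is. Christiansen \cite{chballs} extended this to other odd dimensions and to the Neumann condition, and treated disjoint unions of equal balls. Zelditch \cite{zelditch} showed that a mirror symmetric pair of convex analytic planar obstacles is determined within a class of such pairs, by using the ray trapped between them. We are not aware of a result in the literature which determines a connected obstacle other than a ball, in any dimension.

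Theorem \ref{thm:ellipsoid} answers the exterior version of the question of whether one can hear an ellipse. For the interior Dirichlet spectrum, Hezari and Zelditch \cite{he-ze} proved that ellipses of small eccentricity are determined among smooth domains, and Koval \cite{koval} proved local uniqueness for almost every eccentricity.

In the plane our method says more. We call a family $\mco_\sigma$, $0\leq\sigma\leq1$, of connected planar obstacles {\em continuous} if the curves $\partial\mco_\sigma$ have injective parametrizations by $\Sphere^1$ which depend continuously on $\sigma$ in the uniform norm.

\begin{thm}\label{thm:rigid}
Let $\mco_\sigma\subset\Real^2$, $0\leq\sigma\leq1$, be a continuous family of connected obstacles, each of which is symmetric about some line. If for some $\epsilon>0$ they all have the same resonances in $\Lambda(\epsilon)$, then each $\mco_\sigma$ is the image of $\mco_0$ under a rigid motion.
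\end{thm}

For the interior problem, De Simoi, Kaloshin and Wei \cite{dkw} proved such a statement for symmetric strictly convex domains close to a disc. Fierobe, Kaloshin and Sorrentino \cite{fks} proved one for dihedrally symmetric domains close to an ellipse. Theorem \ref{thm:rigid} needs neither convexity nor closeness to a model. The same computation also gives nonconvex obstacles which are determined by their resonances.

\begin{thm}\label{thm:trochoid}
Let $n\in\Natural$, $c>0$ and $0<a<1/n$, and let $\mco_*\subset\Complex=\Real^2$ be bounded by the curve $c(e^{i\theta}+ae^{-in\theta})$, $0\leq\theta\leq2\pi$. If a connected obstacle $\mco$ has the same resonances as $\mco_*$ in $\Lambda_{-1}\cup\Lambda(\epsilon)$ for some $\epsilon>0$, then $\mco$ is the image of $\mco_*$ under a rigid motion.
\end{thm}

The obstacle $\mco_*$ is not convex when $a>1/n^2$. Our methods give no information in odd dimensions, and we do not settle the case of an ellipsoid in $\Real^3$.

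The starting point of \cite{chsharp} is that in even dimensions the scattering matrix satisfies
\begin{equation}\label{eq:key}
\det S(e^{i\pi}\lambda)=\det\bigl(2I-S(\lambda)^*\bigr),\qquad \arg\lambda=0.
\end{equation}
Thus passing to the next sheet replaces $\det S$ by a {\em different} function of the eigenvalues of $S$. This is used there to bound the remainder in a Poisson formula, and it follows that the resonances in $\Lambda_{-1}$ determine $\vol(\mco)$. We also follow this change through all the sheets. The index of the sheet then behaves as a second complex variable, and the resonances near $0$ are the points where a fixed transcendental curve meets an analytic curve in $\Complex^2$. From this we show, in Theorem \ref{thm:invariants}, that they determine the eigenvalues of an infinite sequence of electrostatic quadratic forms. The first form is the polarization tensor, and an inequality between this tensor and the volume is saturated only by ellipsoids.

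The paper is organized as follows. Section \ref{s:prelim} identifies the resonances near $0$ with the zeros of a determinant. In Section \ref{s:invariants} we derive the resonance invariants. Theorem \ref{thm:ellipsoid} is proved in Section \ref{s:ellipsoid}, and the two planar theorems in Section \ref{s:plane}.

\subsection{Set-up and notation}\label{ss:setup}

Throughout, $d$ is even, $\nu=d/2-1$, and $\Gamma=\partial\mco$. Our statements are unaffected if all the obstacles are dilated by a common factor, so {\em we assume that every obstacle has diameter less than $1$}. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$.

We fix the fundamental solution of $-\Delta$ given by
$$w_0(x)=\frac{|x|^{2-d}}{(d-2)\vol(\Sphere^{d-1})}\ \text{ if } d\geq4,\qquad
w_0(x)=\frac1{2\pi}\log\frac{2e^{-\gamma_E}}{|x|}\ \text{ if } d=2,$$
where $\gamma_E$ is Euler's constant. Let $W_0\phi=(w_0*\phi\,dS)|_\Gamma$ be the single layer operator. It is a symmetric, positive definite isomorphism from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$, see \cite[Chapter 8]{mclean}. For $d=2$ this uses that $2e^{-\gamma_E}>1$ exceeds the diameter of $\Gamma$.

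For real $h\in H^{1/2}(\Gamma)$ set
$$Q(h)=\min_{s\in\Real}\langle W_0^{-1}(h+s),h+s\rangle,$$
and let $\phi_h=W_0^{-1}(h+s)$ for the minimizing $s$. This is the unique density for which $\langle\phi_h,1\rangle=0$ and $W_0\phi_h-h$ is constant on $\Gamma$. Its potential $U_h=w_0*\phi_h\,dS$ is harmonic off $\Gamma$ and tends to $0$ at infinity. By Green's formula,
\begin{equation}\label{eq:energy}
Q(h)=\langle\phi_h,W_0\phi_h\rangle=\int_{\Real^d}|\nabla U_h|^2\,dx.
\end{equation}
Moreover, for real $\phi$ with $\langle\phi,1\rangle=0$,
\begin{equation}\label{eq:dual}
2\langle\phi,h\rangle-\langle\phi,W_0\phi\rangle
=Q(h)-\langle\phi-\phi_h,W_0(\phi-\phi_h)\rangle.
\end{equation}

Let $\mch_\ell$ be the space of real harmonic polynomials homogeneous of degree $\ell$, with the inner product of $L^2(\Sphere^{d-1})$, and let $\mch_{<\ell}=\mch_0\oplus\cdots\oplus\mch_{\ell-1}$. For $\ell\geq1$ define a quadratic form on $\mch_\ell$ by
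\begin{equation}\label{eq:Sigma}
\Sigma_\ell(p)=\min_{q\in\mch_{<\ell}}\langle W_0^{-1}(p+q),p+q\rangle=\min_{q\in\mch_{<\ell}}Q(p+q).
\end{equation}
We identify $\Sigma_\ell$ with the corresponding symmetric operator on $\mch_\ell$. It is positive definite, since a harmonic polynomial vanishing on $\Gamma$ is zero.

Finally, $\ord_\lambda f$ is the order of vanishing of a meromorphic function $f$ at $\lambda$, negative at a pole.

\section{Preliminary results on the scattering determinant near $0$}\label{s:prelim}

The function
$$t(\lambda)=i\pi/2-\log\lambda$$
maps $\Lambda$ biholomorphically onto $\Complex$. With $r=|x-y|$, the free resolvent has kernel $\frac i4(\lambda/2\pi r)^\nu H^{(1)}_\nu(\lambda r)$. Since $\nu$ is an integer, the series for the Hankel function shows that this kernel equals
$$w(\lambda^2,r)+t(\lambda)\,e(\lambda^2,r),$$
where
$$e(\lambda^2,r)=\frac{\lambda^{d-2}}{(2\pi)^d}\int_{\Sphere^{d-1}}e^{i\lambda\omega\cdot(x-y)}\,d\omega,\qquad
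w(\zeta,r)=r^{2-d}A(\zeta r^2)-e(\zeta,r)\log r.$$
Here $A$ is entire and $w(0,|x|)=w_0(x)$.

Let $W(\zeta)$ and $T(\zeta)$ be the operators on $\Gamma$ with kernels $w(\zeta,r)$ and $e(\zeta,r)$. These kernels are built from $r^{2-d}$, $\log r$, and smooth functions of $(x,y)$ which are entire in $\zeta$. Hence, by the usual mapping properties of single layer operators, $W$ and $T$ are entire families of bounded operators from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$, with $W(0)=W_0$. The single layer operator at frequency $\lambda$ is
$$V(\lambda)=W(\lambda^2)+t(\lambda)T(\lambda^2),$$
so that
\begin{equation}\label{eq:monodromy}
V(e^{i\pi}\lambda)=V(\lambda)-i\pi T(\lambda^2).
\end{equation}
This is the boundary form of the relation behind (\ref{eq:key}).

Let $p_0,p_1,\dots$ list orthonormal bases of $\mch_0,\mch_1,\dots$ in order. Write $\ell_j$ for the degree of $p_j$, put $n_j=\ell_j+\nu$, and set
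$$h_j(\zeta,x)=p_j(x)\sum_{k=0}^\infty\frac{(-\zeta|x|^2/4)^k}{2^{n_j}\,k!\,(n_j+k)!}.$$
The classical identity
$$\int_{\Sphere^{d-1}}e^{i\lambda x\cdot\omega}p_j(\omega)\,d\omega=(2\pi)^{d/2}(i\lambda)^{\ell_j}h_j(\lambda^2,x)$$
and Parseval's formula give
\begin{equation}\label{eq:Texp}
T(\zeta)\phi=\sum_j\zeta^{n_j}\langle\phi,h_j(\zeta)\rangle\,h_j(\zeta).
\end{equation}
For $|\zeta|\leq1$ the $C^1$ norm of $h_j(\zeta)$ on a fixed ball is at most $C^{\ell_j+1}/\ell_j!$. As $\dim\mch_\ell$ grows polynomially,
\begin{equation}\label{eq:summable}
\sum_j\sup_{|\zeta|\leq1}\|h_j(\zeta)\|^2_{H^{1/2}(\Gamma)}<\infty,
\end{equation}
and (\ref{eq:Texp}) converges in trace norm.

Fix $\delta\in(0,1)$ so that $W(\zeta)$ is invertible for $|\zeta|\leq\delta^2$. For $|\zeta|<\delta^2$ and $t\in\Complex$ define
$$D(\zeta,t)=\det\bigl(I+tW(\zeta)^{-1}T(\zeta)\bigr),\qquad
M_{jk}(\zeta)=\langle W(\zeta)^{-1}h_k(\zeta),h_j(\zeta)\rangle.$$
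For a finite set $K$ of indices let $M_K=(M_{jk})_{j,k\in K}$, with $\det M_\emptyset=1$.

\begin{lemma}\label{l:expansion}
There are $\rho_j\geq0$ with $\sum\rho_j<\infty$ so that $|\det M_K(\zeta)|\leq\prod_{j\in K}\rho_j$ for $|\zeta|<\delta^2$. Moreover,
\begin{equation}\label{eq:Dexp}
D(\zeta,t)=\sum_K\det M_K(\zeta)\prod_{j\in K}\bigl(t\zeta^{n_j}\bigr),
\end{equation}
where the sum over finite sets $K$ converges absolutely and locally uniformly.
\end{lemma}
\begin{proof}
The number $\det M_K$ is the pairing of $\bigwedge_{k\in K}W^{-1}h_k$ with $\bigwedge_{j\in K}h_j$. Thus the bound holds with $\rho_j=\sup\|W^{-1}\|\,\sup\|h_j\|^2$, which is summable by (\ref{eq:summable}). If (\ref{eq:Texp}) is truncated to finitely many terms, then $D$ becomes the determinant of the finite matrix $(\delta_{jk}+t\zeta^{n_j}M_{jk})$, and (\ref{eq:Dexp}) is its expansion in principal minors. The general case follows because the determinant is continuous in the trace norm.
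\end{proof}

We shall use the following result of Christiansen and Hislop, which is the case $m=1$ of \cite[Corollary 4.9]{ch-hi}; see also \cite[Proposition 1.2]{chobstacle}. For every obstacle in even dimension and every $\lambda\in\Lambda$,
\begin{equation}\label{eq:mult}
\mu(e^{i\pi}\lambda)-\mu(\lambda)=\ord_\lambda\det S.
\end{equation}

\begin{prop}\label{p:zeros}
Set $f(\lambda)=D(\lambda^2,t(\lambda))$. If $\delta$ is sufficiently small, then $f\not\equiv0$ and $\mu(\lambda)=\ord_\lambda f$ for every $\lambda\in\Lambda(\delta)$.
\end{prop}
\begin{proof}
Let $\lambda\to0$ with $0\leq\arg\lambda\leq\pi$, and write $t=t(\lambda)$. Then $|t|\to\infty$ and $|t|^2|\lambda|^2\to0$. If $d\geq4$ all the $n_j$ are positive, and Lemma \ref{l:expansion} gives $f(\lambda)=1+o(1)$. If $d=2$ only $n_0$ vanishes, and we get $f(\lambda)=1+tM_{00}(0)+o(1)$ with $M_{00}(0)>0$. So after decreasing $\delta$ we have $f(\lambda)\neq0$, and hence $V(\lambda)$ is invertible, when $|\lambda|<\delta$ and $0\leq\arg\lambda\leq\pi$.

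Now let $\arg\lambda=0$ and $\lambda<\delta$. Define $E:H^{-1/2}(\Gamma)\to L^2(\Sphere^{d-1})$ by $E\phi(\omega)=\langle\phi,e^{-i\lambda\omega\cdot x}\rangle$, so that $T(\lambda^2)=(2\pi)^{-d}\lambda^{d-2}E^*E$. For the incident wave $\int e^{i\lambda x\cdot\omega}g(\omega)d\omega$, the scattered wave is the outgoing single layer potential with density $-V(\lambda)^{-1}E^*g$. Comparing the coefficients of $e^{\pm i\lambda|x|}$ at infinity gives the familiar formula
$$S(\lambda)=I-i\pi(2\pi)^{-d}\lambda^{d-2}E\,V(\lambda)^{-1}E^*.$$
(Other standard conventions for $S$ have the same determinant.) By (\ref{eq:monodromy}),
$$\det S(\lambda)=\det\bigl(I-i\pi V(\lambda)^{-1}T(\lambda^2)\bigr)
=\det\bigl(V(\lambda)^{-1}V(e^{i\pi}\lambda)\bigr)=\frac{f(e^{i\pi}\lambda)}{f(\lambda)}.$$
This identity extends to the connected set $\Lambda(\delta)$ by analytic continuation.

Together with (\ref{eq:mult}), it shows that $\mu(\lambda)-\ord_\lambda f$ is unchanged when $\lambda$ is replaced by $e^{i\pi}\lambda$. For $0\leq\arg\lambda\leq\pi$ we have seen that $\ord_\lambda f=0$. We also have $\mu(\lambda)=0$ there, since $P\geq0$ and, by Rellich's theorem, $R$ has no poles with argument $0$ or $\pi$. Hence the difference vanishes on all of $\Lambda(\delta)$.
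\end{proof}

\section{The resonance invariants}\label{s:invariants}

We start with a complex-analytic lemma. For $n\in\Natural$ define
$$\Psi_n:\Lambda\to\Complex^2,\qquad \Psi_n(\lambda)=\bigl(\lambda^2,\ t(\lambda)\lambda^{2n}\bigr).$$

\begin{lemma}\label{l:curve}
Let $\xi_0\neq0$, and let $F_1(\zeta,\xi)$, $F_2(\zeta,\xi)$ be holomorphic near $(0,\xi_0)$, with $F_1(0,\cdot)\not\equiv0$ and $F_2(0,\cdot)\not\equiv0$. Suppose that $F_1\circ\Psi_n$ and $F_2\circ\Psi_n$ have the same finite order of vanishing at every $\lambda$ for which $\Psi_n(\lambda)$ is sufficiently close to $(0,\xi_0)$. Then $F_1/F_2$ is holomorphic and nonzero near $(0,\xi_0)$.
\end{lemma}
\begin{proof}
Germs of holomorphic functions at $(0,\xi_0)$ have unique factorization. Let $g$ be an irreducible factor of $F_1F_2$, and let $m_1,m_2\geq0$ be its exponents in $F_1$ and $F_2$. It suffices to show that $m_1=m_2$.

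Since $g(0,\cdot)\not\equiv0$, Puiseux's theorem gives $q\in\Natural$ and a function $\varphi$, holomorphic near $0$, with
$$\varphi(0)=\xi_0,\qquad g(v^q,\varphi(v))\equiv0.$$
We claim that the image of $\Psi_n$ meets this branch at points arbitrarily close to $(0,\xi_0)$. Use $t$ as the coordinate on $\Lambda$, and set $v(t)=e^{(i\pi-2t)/q}$. Then $\Psi_n=(v(t)^q,\ (-1)^nte^{-2nt})$. As $\xi_0\neq0$, there is a holomorphic $\psi$ with $e^\psi=(-1)^n\varphi$ near $0$. The equation $(-1)^nte^{-2nt}=\varphi(v(t))$ holds if
\begin{equation}\label{eq:lambert}
2nt=2\pi ik+\log t-\psi(v(t))
\end{equation}
for some $k\in\Natural$, with the principal branch of the logarithm. Put
$$\tau_k=\frac1{2n}\bigl(2\pi ik+\log(\pi ik/n)-\psi(0)\bigr).$$
As $k\to\infty$ we have $\Re\tau_k\to+\infty$. Thus $v(t)\to0$ and $\log t-\log(\pi ik/n)\to0$, uniformly for $|t-\tau_k|\leq1$. On this disc (\ref{eq:lambert}) reads $2n(t-\tau_k)=o(1)$, so for large $k$ it has a solution there by Rouch\'e's theorem.

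Let $\lambda_k\in\Lambda$ be the corresponding point. Then $g(\Psi_n(\lambda_k))=0$, and $\Psi_n(\lambda_k)$ tends to $(0,\xi_0)$ without being equal to it. Distinct irreducible germs of plane curves meet only at their base point. Hence for large $k$ no other irreducible factor of $F_1F_2$ vanishes at $\Psi_n(\lambda_k)$, and
$$\ord_{\lambda_k}(F_i\circ\Psi_n)=m_i\ord_{\lambda_k}(g\circ\Psi_n),\qquad i=1,2.$$
The order on the right is positive. It is finite because $g$ divides $F_1F_2$. Therefore $m_1=m_2$.
\end{proof}

\begin{thm}\label{thm:invariants}
Let $d$ be even, and suppose two obstacles in $\Real^d$ have the same resonances in $\Lambda(\epsilon)$ for some $\epsilon>0$. Then for every $\ell\geq1$ their operators $\Sigma_\ell$ have the same eigenvalues, with multiplicity.
\end{thm}
\begin{proof}
We first work with one obstacle. Fix $\ell\geq1$ and set
$$n=\ell+\nu,\qquad K_-=\{j:\ell_j<\ell\},\qquad K_0=\{j:\ell_j=\ell\},\qquad N=\sum_{j\in K_-}(\ell-\ell_j).$$
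Define $D_\ell(\zeta,\xi)=\zeta^ND(\zeta,\xi\zeta^{-n})$. By (\ref{eq:Dexp}),
$$D_\ell(\zeta,\xi)=\sum_K\xi^{|K|}\,\zeta^{\,N+\sum_{j\in K}(\ell_j-\ell)}\det M_K(\zeta).$$
Each exponent of $\zeta$ here is nonnegative, and it is zero exactly when $K_-\subset K\subset K_-\cup K_0$. By the bound in Lemma \ref{l:expansion}, $D_\ell$ is holomorphic on $\{|\zeta|<\delta^2\}\times\Complex$, and
$$D_\ell(0,\xi)=\xi^{|K_-|}\sum_{K'\subset K_0}\xi^{|K'|}\det M_{K_-\cup K'}(0).$$

We have $h_j(0)=p_j/(2^{n_j}n_j!)$. So the matrices $M_K(0)$ are Gram matrices of multiples of the $p_j$ for the form $\langle W_0^{-1}\cdot,\cdot\rangle$, and they are positive definite. By (\ref{eq:Sigma}), the Schur complement of $M_{K_-}(0)$ in $M_{K_-\cup K_0}(0)$ is the matrix of $(2^nn!)^{-2}\Sigma_\ell$. The ratio $\det M_{K_-\cup K'}(0)/\det M_{K_-}(0)$ is the principal minor of this Schur complement indexed by $K'$. Hence
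\begin{equation}\label{eq:leading}
D_\ell(0,\xi)=\xi^{|K_-|}\,\det M_{K_-}(0)\,\det\bigl(I+\xi(2^nn!)^{-2}\Sigma_\ell\bigr).
\end{equation}
In particular $D_\ell(0,\cdot)\not\equiv0$. Its nonzero roots are the numbers $-(2^nn!)^2/\theta$, where $\theta$ runs through the eigenvalues of $\Sigma_\ell$ with multiplicity.

Now let $D_\ell^{(1)}$ and $D_\ell^{(2)}$ be the functions associated with the two obstacles. Since $D_\ell\circ\Psi_n=\lambda^{2N}f(\lambda)$, Proposition \ref{p:zeros} shows that they satisfy the hypotheses of Lemma \ref{l:curve} at every $\xi_0\neq0$. Thus $D^{(1)}_\ell(0,\cdot)$ and $D^{(2)}_\ell(0,\cdot)$ have the same nonzero roots with the same multiplicities, and the theorem follows from (\ref{eq:leading}).
\end{proof}

The remaining invariant comes directly from \cite{chsharp}.

\begin{prop}\label{p:volume}
Let $d$ be even. Two obstacles in $\Real^d$ with the same resonances in $\Lambda_{-1}$ have the same volume.
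\end{prop}
\begin{proof}
Let $u(\tau)=2\tr(\cos(\tau\sqrt P)-\cos(\tau\sqrt{-\Delta}))$ be the wave trace, regularized as in \cite[Section 1.1]{chsharp}. Fix a nonzero $\chi\in C_c^\infty((0,\infty))$ with $\chi\geq0$, and set $\chi_\gamma(\tau)=\gamma^{-1}\chi(\tau/\gamma)$. We use two results.

The first is \cite[Lemma 4.2]{chsharp}, whose hypotheses are verified for obstacles in Section 4 of that paper. Since $P$ has no eigenvalues, it states that
$$\int\chi_\gamma(\tau)u(\tau)\,d\tau
=\sum_{\lambda_j\in\Lambda_{-1}}\int\chi_\gamma(\tau)\bigl(e^{-i\lambda_j\tau}+e^{i\overline{\lambda_j}\tau}\bigr)d\tau+O(\gamma^{1-d})$$
as $\gamma\downarrow0$, the sum being over resonances. The second is the expansion of the wave trace at $0$, due to Ivrii \cite{ivrii} and Melrose \cite{melrose} and recalled in the same section of \cite{chsharp}. For even $d$ it gives
$$u(\tau)=\kappa_d\vol(\mco)\,\tau^{-d}+O(\tau^{1-d})\quad\text{as }\tau\downarrow0,$$
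where $\kappa_d\neq0$ depends only on $d$. Combining the two,
$$\kappa_d\vol(\mco)\int\chi(\tau)\tau^{-d}d\tau
=\lim_{\gamma\downarrow0}\gamma^d\sum_{\lambda_j\in\Lambda_{-1}}\int\chi_\gamma(\tau)\bigl(e^{-i\lambda_j\tau}+e^{i\overline{\lambda_j}\tau}\bigr)d\tau .$$
The right hand side depends only on the resonances in $\Lambda_{-1}$.
\end{proof}

\subsection{Comparison of Theorem \ref{thm:invariants} to other resonance invariants}

The results for balls in \cite{chballs,ha-zw} use heat coefficients, which are integrals of local geometric quantities. For Schr\"odinger operators in even dimensions, it is shown in \cite{chrigid} that the resonances determine the heat coefficients. The operators $\Sigma_\ell$, by contrast, are nonlocal.

Low energy expansions on fixed sectors of $\Lambda$ are studied in \cite{ch-da,st-wa}. For us it is essential that $\arg\lambda$ be unbounded. Indeed, the proof of Lemma \ref{l:curve} shows that each eigenvalue $\theta$ of $\Sigma_\ell$ produces resonances $\lambda_k\to0$ with $|\arg\lambda_k|\to\infty$ and
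$$\lambda_k^{2n}\log\lambda_k\to(2^nn!)^2/\theta,\qquad n=\ell+d/2-1.$$
For the unit disc, $\Sigma_1=2I$, and one obtains the zeros of $H^{(1)}_1$ with $\lambda_k^2\log\lambda_k\to2$. In odd dimensions resonances do not accumulate at $0$, and there is no such mechanism.

\section{Proof of Theorem \ref{thm:ellipsoid}}\label{s:ellipsoid}

Define the positive definite symmetric matrix $\Pi=\Pi_\mco$ by
$$a\cdot\Pi a=\Sigma_1(a\cdot x)=Q(a\cdot x),\qquad a\in\Real^d.$$
This is a form of the polarization tensor of Schiffer and Szeg\H{o} \cite{sc-sz}. Its eigenvalues are those of $\Sigma_1$ multiplied by $\vol(\Sphere^{d-1})/d$. It is unchanged when $\mco$ is translated, and is conjugated when $\mco$ is rotated.

For a bounded measurable set $X$, the Newtonian potential $N_X=w_0*1_X$ is $C^1$ on $\Real^d$, and
\begin{equation}\label{eq:force}
\nabla N_X(x)=\frac1{\vol(\Sphere^{d-1})}\int_X\frac{y-x}{|y-x|^d}\,dy.
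\end{equation}

The potential theory in this section is not new. Lemma \ref{l:HS} is a bound of Hashin--Shtrikman type, compare \cite{lipton}. Its connection with ellipsoids underlies the solutions of the P\'olya--Szeg\H{o} and Eshelby conjectures by Kang and Milton \cite{ka-mi} and Liu \cite{liu}, and the converse to Newton's theorem which we use goes back to Dive \cite{dive}. We give full proofs, since we must allow disconnected obstacles.

\begin{lemma}\label{l:HS}
For every obstacle,
$$\vol(\mco)\tr\Pi^{-1}\leq1.$$
Equality holds if and only if $\nabla N_\mco(x)=b_0-L'x$ on $\overline{\mco}$ for some vector $b_0$ and matrix $L'$. In this case $L'=\vol(\mco)\Pi^{-1}$.
\end{lemma}
\begin{proof}
Let $\bn$ be the unit normal pointing out of $\mco$. By the divergence theorem, for $a,b\in\Real^d$,
$$\langle b\cdot\bn,1\rangle=0,\qquad\langle b\cdot\bn,a\cdot x\rangle=\vol(\mco)\,a\cdot b,\qquad
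W_0(b\cdot\bn)=-b\cdot\nabla N_\mco|_\Gamma.$$
Define a matrix $L$ by
\begin{equation}\label{eq:L}
\vol(\mco)\,a\cdot Lb=\langle a\cdot\bn,W_0(b\cdot\bn)\rangle=-\int_\Gamma(a\cdot\bn)(b\cdot\nabla N_\mco)\,dS.
\end{equation}
Then $L$ is symmetric and positive definite. Since $-\Delta N_\mco=1$ in $\mco$, we have $\tr L=1$.

Apply (\ref{eq:dual}) with $h=a\cdot x$ and $\phi=b\cdot\bn$, where $a=Lb$. This gives
$$a\cdot\Pi a\geq\vol(\mco)\,a\cdot L^{-1}a,$$
with equality if and only if $b\cdot\bn=\phi_h$, that is, if and only if $b\cdot(\nabla N_\mco+Lx)$ is constant on $\Gamma$. Hence $\vol(\mco)\Pi^{-1}\leq L$, and taking traces proves the inequality.

The traces are equal exactly when $\vol(\mco)\Pi^{-1}=L$, which happens exactly when $\nabla N_\mco+Lx$ is constant on $\Gamma$. This vector field is harmonic in $\mco$ and continuous on $\overline{\mco}$, so it is then constant on $\overline{\mco}$. Conversely, if $\nabla N_\mco=b_0-L'x$ on $\overline{\mco}$, then (\ref{eq:L}) shows that $L'=L$, and equality holds.
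\end{proof}

\begin{lemma}[Newton]\label{l:newton}
Let $\mce=\{y:\ y\cdot By<1\}$ with $B$ symmetric and positive definite. There is a matrix $L'$ so that for every $\kappa>0$ we have $\nabla N_{\kappa\mce}(x)=-L'x$ on $\overline{\kappa\mce}$.
\end{lemma}
\begin{proof}
For $x\in\kappa\mce$ and $\omega\in\Sphere^{d-1}$, let $r(\omega)$ be the distance from $x$ to $\partial(\kappa\mce)$ in the direction $\omega$. The numbers $r(\omega)$ and $-r(-\omega)$ are the roots of the quadratic equation $(x+r\omega)\cdot B(x+r\omega)=\kappa^2$. Their sum is therefore $-2(\omega\cdot Bx)/(\omega\cdot B\omega)$. Using polar coordinates about $x$ in (\ref{eq:force}),
$$\vol(\Sphere^{d-1})\nabla N_{\kappa\mce}(x)=\int_{\Sphere^{d-1}}\omega\,r(\omega)\,d\omega
=-\int_{\Sphere^{d-1}}\omega\,\frac{\omega\cdot Bx}{\omega\cdot B\omega}\,d\omega.$$
This is linear in $x$ and independent of $\kappa$. The identity extends to the closure by continuity.
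\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
We may take $\mce$ to be centered at the origin. By Proposition \ref{p:volume}, $\vol(\mco)=\vol(\mce)$. By Theorem \ref{thm:invariants}, $\Pi_\mco$ and $\Pi_\mce$ have the same eigenvalues, so after rotating $\mco$ we have $\Pi_\mco=\Pi_\mce$. Set $L=\vol(\mce)\Pi_\mce^{-1}$.

Lemmas \ref{l:HS} and \ref{l:newton} show that $\tr L=1$, and that $\nabla N_{\kappa\mce}=-Lx$ on $\overline{\kappa\mce}$ for all $\kappa>0$. Thus equality holds in Lemma \ref{l:HS} for $\mco$ as well, and $\nabla N_\mco=b_0-Lx$ on $\overline{\mco}$. As $L$ is invertible, we can translate $\mco$ so that $b_0=0$.

Let $\kappa$ be the smallest number with $\mco\subset\kappa\mce$, and choose $x_0\in\partial\mco\cap\partial(\kappa\mce)$. Then $\nabla N_\mco(x_0)=-Lx_0=\nabla N_{\kappa\mce}(x_0)$. If $\bn_0$ is the outward normal to $\kappa\mce$ at $x_0$, it follows from (\ref{eq:force}) that
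$$\int_{\kappa\mce\setminus\mco}\frac{\bn_0\cdot(y-x_0)}{|y-x_0|^d}\,dy=0.$$
By convexity the integrand is strictly negative on $\kappa\mce$. Hence $\kappa\mce\setminus\mco$ has measure zero, and $\kappa\mce\subset\overline{\mco}$. Since $\mco$ is the interior of its closure, $\mco=\kappa\mce$. Equality of the volumes gives $\kappa=1$.
\end{proof}

\section{Proof of Theorems \ref{thm:rigid} and \ref{thm:trochoid}}\label{s:plane}

In this section $\mco\subset\Complex$ is a connected obstacle, so that $\Gamma$ is a smooth Jordan curve. Let
$$\Phi(z)=c\Bigl(z+a_0+\sum_{k\geq1}a_kz^{-k}\Bigr),\qquad c>0,$$
map $\{|z|>1\}$ conformally onto $\Complex\setminus\overline{\mco}$. It extends smoothly to $|z|=1$. Translating $\mco$ changes only $a_0$. Rotating $\mco$ through the angle $\beta$ acts by
\begin{equation}\label{eq:rotation}
a_k\mapsto e^{i(k+1)\beta}a_k.
\end{equation}
If $\mco$ is symmetric about the real axis, then all the $a_k$ are real.

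We recall some standard facts from \cite[Chapter 3]{pommerenke}. The Grunsky matrix $G$ is the symmetric matrix defined by
$$\sum_{j,k\geq1}\frac{G_{jk}}{\sqrt{jk}}z^{-j}y^{-k}=-\log\frac{\Phi(z)-\Phi(y)}{c(z-y)}
=-\log\Bigl(1-\sum_{j,k\geq1}a_{j+k-1}z^{-j}y^{-k}\Bigr).$$
Expanding the logarithm gives
\begin{equation}\label{eq:triangular}
G_{jk}=\sqrt{jk}\,\bigl(a_{j+k-1}+q_{jk}(a_1,\dots,a_{j+k-3})\bigr),
\end{equation}
where the $q_{jk}$ are universal real polynomials without constant term. The Faber polynomial $\mcf_j$ has degree $j$ and leading coefficient $c^{-j}$, and satisfies
\begin{equation}\label{eq:faber}
\frac{\mcf_j(\Phi(z))}{\sqrt j}=\frac{z^j}{\sqrt j}+\sum_{k\geq1}G_{jk}\frac{z^{-k}}{\sqrt k}.
\end{equation}

The next lemma is a simple case of the known relation between polarization tensors and Grunsky coefficients, see for example \cite{ckl}.

\begin{lemma}\label{l:grunsky}
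Let $\ell\geq1$ and $\alpha_\ell\in\Complex$, and set $p(x)=\ell^{-1/2}c^{-\ell}\Re(\alpha_\ell x^\ell)\in\mch_\ell$. Then $\|p\|^2=\pi|\alpha_\ell|^2/(\ell c^{2\ell})$, and
$$\Sigma_\ell(p)=2\pi\min_{\alpha_1,\dots,\alpha_{\ell-1}\in\Complex}
\Bigl(\sum_{j\leq\ell}|\alpha_j|^2+\Re\sum_{j,k\leq\ell}G_{jk}\alpha_j\alpha_k\Bigr).$$
\end{lemma}
\begin{proof}
The formula for $\|p\|^2$ is immediate. Let $H=\sum_{j\leq\ell}\alpha_j\mcf_j/\sqrt j$ and $h=\Re H$. As $\alpha_1,\dots,\alpha_{\ell-1}$ vary, $h-p$ runs through $\mch_{<\ell}$ modulo constants. So by (\ref{eq:Sigma}) it is enough to compute $Q(h)$, for which we use (\ref{eq:energy}). Extend $\alpha$ by zero to an element of $\ell^2(\Natural)$.

In $\mco$ we have $\nabla U_h=\nabla h$. By Green's formula and (\ref{eq:faber}),
$$\int_\mco|\nabla h|^2=\int_\mco|H'|^2=\frac1{2i}\oint_\Gamma\overline H\,dH=\pi\bigl(\|\alpha\|^2-\|G\alpha\|^2\bigr).$$
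On $|z|>1$ the function $U_h\circ\Phi$ is bounded and harmonic. Up to a constant it therefore equals $\Re\sum_k(\overline\alpha+G\alpha)_kz^{-k}/\sqrt k$, since this has the boundary values $h\circ\Phi$. Its Dirichlet integral is $\pi\|\overline\alpha+G\alpha\|^2$. Adding the two contributions gives
$$Q(h)=2\pi\Bigl(\|\alpha\|^2+\Re\sum_{j,k\leq\ell} G_{jk}\alpha_j\alpha_k\Bigr).\qedhere$$
\end{proof}

\begin{lemma}\label{l:finite}
Consider the connected planar obstacles which are symmetric about the real axis and have a given set of resonances in $\Lambda(\epsilon)$. They all have the same $c$. For each $\ell\geq1$, their vectors $(a_1,\dots,a_{2\ell-1})$ take at most $2\cdot4^{\ell-1}$ values.
\end{lemma}
\begin{proof}
Here $G$ is real. Writing $\alpha=\xi+i\eta$ with $\xi,\eta\in\Real^\ell$, the form in Lemma \ref{l:grunsky} becomes $\xi\cdot(I+G)\xi+\eta\cdot(I-G)\eta$. It is positive definite, because $Q(h)>0$ for every nonconstant harmonic polynomial $h$. Put
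$$G'=(G_{jk})_{j,k<\ell},\qquad g=(G_{j\ell})_{j<\ell}.$$
Then $I\pm G'$ are positive definite, and the eigenvalues of $\Sigma_\ell$ are $2\ell c^{2\ell}\theta_\ell^\pm$, where
\begin{equation}\label{eq:theta}
\theta_\ell^\pm=1\pm G_{\ell\ell}-g\cdot(I\pm G')^{-1}g.
\end{equation}

We now use Theorem \ref{thm:invariants}. For $\ell=1$ the eigenvalues are $2c^2(1\pm a_1)$. Thus $c$ is determined, and $a_1$ has at most two values. It follows that the unordered pair $\{\theta_\ell^+,\theta_\ell^-\}$ is determined for every $\ell$.

Let $\ell\geq2$, and suppose $a_1,\dots,a_{2\ell-3}$ are given. By (\ref{eq:triangular}) they determine $G'$ and all entries of $g$ except the last. The last entry is $\sqrt{\ell(\ell-1)}\,a_{2\ell-2}$ plus a known number. Hence
$$\theta_\ell^++\theta_\ell^-=2-g\cdot\bigl((I+G')^{-1}+(I-G')^{-1}\bigr)g$$
is a known quadratic polynomial in $a_{2\ell-2}$, with negative leading coefficient. This leaves at most two values for $a_{2\ell-2}$.

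For each of these, (\ref{eq:triangular}) and (\ref{eq:theta}) show that $\theta_\ell^+$ is $\ell a_{2\ell-1}$ plus a known number. Since $\theta^+_\ell$ has at most two possible values, so does $a_{2\ell-1}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By the Carath\'eodory kernel theorem \cite[Chapter 1]{pommerenke}, the coefficients $a_k(\sigma)$ of $\mco_\sigma$ are continuous in $\sigma$. Each $\mco_\sigma$ can be moved rigidly, without changing its resonances, so as to be symmetric about the real axis. By Lemma \ref{l:finite}, $c$ is independent of $\sigma$, and for each $m$ the path
$$\sigma\mapsto(a_1(\sigma),\dots,a_m(\sigma))$$
lies in a finite union of orbits of the action (\ref{eq:rotation}). These orbits are compact and pairwise disjoint, so the path lies in a single one.

Fix $\sigma$. For each $m$, the set of $e^{i\beta}\in\Sphere^1$ with $a_k(\sigma)=e^{i(k+1)\beta}a_k(0)$ for $1\leq k\leq m$ is thus nonempty and closed. These sets decrease with $m$, so they have a common element $e^{i\beta}$. Then $\mco_\sigma$ is a translate of $e^{i\beta}\mco_0$.
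\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trochoid}]
The function $c(z+az^{-n})$ is injective with nonzero derivative on $|z|\geq1$, because $na<1$. It is therefore the conformal map of $\mco_*$.

Consider any connected obstacle, not necessarily symmetric, with $a_k=0$ for $1\leq k\leq2\ell-3$. By (\ref{eq:triangular}), the only entries $G_{jk}$ with $j,k\leq\ell$ which can be nonzero are
$$G_{\ell-1,\ell}=G_{\ell,\ell-1}=\sqrt{\ell(\ell-1)}\,a_{2\ell-2},\qquad G_{\ell\ell}=\ell a_{2\ell-1},$$
the former being absent if $\ell=1$. By Lemma \ref{l:grunsky}, the eigenvalues of $\Sigma_\ell$ are then
$$2\ell c^{2\ell}\bigl(1-\ell(\ell-1)|a_{2\ell-2}|^2\pm\ell|a_{2\ell-1}|\bigr).$$
For $\ell=1$ these determine $c$ and $|a_1|$. For $\ell\geq2$, once $c$ is known, they determine $|a_{2\ell-2}|$ and $|a_{2\ell-1}|$.

By Theorem \ref{thm:invariants} and induction on $\ell$, the obstacle $\mco$ has the same $c$ as $\mco_*$, has $a_k=0$ for $1\leq k<n$, and has $|a_n|=a$. By Proposition \ref{p:volume} the two obstacles have the same area. The area theorem,
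$$\vol(\mco)=\pi c^2\Bigl(1-\sum_{k\geq1}k|a_k|^2\Bigr),$$
now forces $a_k=0$ for $k>n$. After a rotation and a translation we have $a_n=a$ and $a_0=0$, and so $\mco=\mco_*$.
\end{proof}

\end{document}
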